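# Random Discretization of Band-Limited Kernels at the Critical Rate: a Min-Cut Law for Degrees of Freedom and Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract**— We study the $n\times n$ matrix obtained by sampling a band-limited kernel at independent random points in both variables. When $n$ is much larger than the number of modes of the kernel, the spectrum of this matrix is known to be close to that of the integral operator. We treat the critical regime, in which the two numbers are comparable and this approximation fails.

We first show that, for every band-limited kernel and all bounded sampling densities, the number of degrees of freedom of the matrix obeys a min-cut law, and that its capacity is given to leading order at high power by a convex variational problem. Both results are non-asymptotic. We then compute the minimal cut for non-degenerate oscillatory kernels in every dimension. This gives the degrees of freedom and the high-power capacity, with their exact constants, of random Fourier matrices and of the exact line-of-sight channel between two flat antenna arrays. No deterministic placement with the same densities does better.

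## 1. Introduction.

Let $P,Q$ be probability laws on $\mathbb R^d$ and let $K$ be a bounded kernel. Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent nodes, the $X_j$ with law $P$ and the $Y_k$ with law $Q$. We compare the random matrix $A$ and the operator $\mathcal K:L^2(Q)\to L^2(P)$ given by
$$A_{j,k}=\frac{K(X_j,Y_k)}{\sqrt n},\qquad \mathcal Kf(x)=\sqrt n\int K(x,y)f(y)\,dQ(y).$$
With this normalization, $\mathbb E\|A\|_{HS}^2=\|\mathcal K\|_{HS}^2$. For a Hilbert–Schmidt operator $M$, the number of degrees of freedom at level $\varepsilon$ and the capacity at power $s$ are
$$\deg(M,\varepsilon)=\#\{j:\lambda_j(M^*M)>\varepsilon\},\qquad \mathcal C(M,s)=\log\det(I+sM^*M).$$

The basic example is the random Fourier matrix, for which $K(x,y)=e^{2\pi imxy}$ and $P,Q$ are uniform on $(-1/2,1/2)$. Desgroseilliers, Lévêque and Preissmann [4] introduced it as an approximation of a line-of-sight wireless channel with $n$ antennas at each end. Bonami and Karoui [3], whose matrix and operator are $\sqrt{m/n}$ times ours, compared the spectra of $A^*A$ and $\mathcal K^*\mathcal K$ in $\ell^2$, in the line of Koltchinskii and Giné [10]. They deduced that $A$ has about $m$ degrees of freedom, and they evaluated its capacity. Their relative error is of order $\sqrt{m/n}$, so they need many more antennas than modes.

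This leaves open the case where $n$ and $m$ are comparable, which is the one that decides how many antennas are needed and where to put them. In this regime the integral operator can give the wrong answer. Take $m=n$ and replace the uniform law by the triangular law. Then $\mathcal K$ still has about $n$ degrees of freedom, but we will see that $A$ has about $2n/3$.

Our main result says what replaces the comparison with $\mathcal K$. Delete the rows with $X_j\notin S$ and the columns with $Y_k\notin T$. What remains is a discretization of $1_S\mathcal K1_T$, so each pair of sets $S,T$ gives an upper bound for the degrees of freedom. We prove that for band-limited kernels there is no other obstruction:
$$\deg A\ \approx\ \min_{S,T}\Big\{nP(S^c)+nQ(T^c)+\deg(1_S\mathcal K1_T)\Big\}.\tag{1}$$
The precise statement is Theorem 2. Its error is an arbitrarily small fraction of $n$, and the levels on the two sides are fixed powers of one another. Nothing is assumed on the spectrum or the eigenfunctions of $\mathcal K$.

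We deduce (1) from a formula for the capacity. Put $\psi(u)=u-1-\log u$ and
$$\Phi_s(u,v)=\mathcal C(\sqrt u\,\mathcal K\sqrt v,s)+n\int\psi(u)\,dP+n\int\psi(v)\,dQ,\qquad F(s)=\inf_{0<u,v\le1}\Phi_s(u,v),\tag{2}$$
where $u,v$ are measurable weights. Theorem 1 states that
$$F(s)-Cn(\log s)^{3/4}\le\mathbb E\,\mathcal C(A,s)\le F(s)+2+\log n .$$

In the second part of the paper we take $K=a\,e^{2\pi i\varphi/h}$, with a smooth non-degenerate phase $\varphi$, and we let $h^{-d}/n\to c\in(0,\infty)$. Theorem 3 shows that, almost surely,
$$\deg(A,1/s)\sim\Delta n,\qquad \mathcal C(A,s)\sim\Delta\, n\log s$$
whenever $s\to\infty$ at most polynomially in $n$, where
$$\Delta=\inf_{S,T}\Big\{P(S^c)+Q(T^c)+c\iint_{S\times T}|\det\partial_x\partial_y\varphi|\,dx\,dy\Big\}.\tag{3}$$
For the matrix of [3, 4] this gives $\Delta n\sim\min(m,n)$. The theorem also applies when $\varphi$ is the Euclidean distance between two flat arrays, without any paraxial approximation.

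Let us place these results among earlier ones. The number of modes of a continuous aperture has been much studied since Landau's work [11]; see [5, 7, 15]. This is the last term of (3) when nothing is deleted. At the critical rate, Ryan and Debbah [16] and Tucci and Whiting [17] studied random Vandermonde matrices, in which one family of nodes is equispaced, and described the limiting spectrum through its moments. Random submatrices of the discrete Fourier matrix can be treated by free probability [18]. Random sampling inequalities such as those of [2] control all modes, but need logarithmic oversampling. To our knowledge, (1) and (3) are new, even for the Fourier kernel on the line.

Section 2 contains the results for general kernels. Section 3 treats oscillatory kernels, and Section 4 gives examples.

## 2. Comparison of the random matrix with the restrictions of the integral operator.

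Throughout this section we make the following assumption, with $B,W\ge1$.

**(H)** *The laws $P,Q$ are supported in $[-B,B]^d$ and have densities bounded by $B$. We have $|K|\le1$, and all the functions $K(\cdot,y)$ and $K(x,\cdot)$ have Fourier spectrum in $[-W,W]^d$. Finally, $W^d\le Bn$.*

The letter $C$ denotes constants depending only on $B$ and $d$. By the Paley–Wiener and Bernstein theorems, $K(\cdot,y)$ is entire and
$$|K(z,y)|\le e^{2\pi W|\operatorname{Im}z|_1},\qquad |\partial_x^\alpha K(x,y)|\le(2\pi W)^{|\alpha|}.\tag{4}$$
The same holds in the second variable.

We will use two elementary inequalities, valid for $s\ge1$:
$$\mathcal C(M,s)\ge\deg(M,\varepsilon)\log(s\varepsilon),\qquad \mathcal C(A,s)\le\deg(A,1/s)\log s+2n.\tag{5}$$
For the second one, bound $\log(1+s\lambda)$ by $\log s+\lambda$ if $\lambda>1/s$ and by $1$ otherwise, and use $\|A\|_{HS}^2\le n$. We also note that $\mathcal C(\sqrt uM\sqrt v,s)$ is non-decreasing and concave in each of the weights $u,v$ separately.

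### 2.1. A variational formula for the capacity.

Fix $s>0$. For two finite lists of nodes $(x_i)$, $(y_j)$ of any lengths, let $\mathbf K=(K(x_i,y_j))$. The Cauchy–Binet formula gives
$$Z:=\det\Big(I+\frac sn\mathbf K^*\mathbf K\Big)=\sum_{r\ge0}\Big(\frac sn\Big)^r\sum_{|I|=|J|=r}|\det\mathbf K_{I,J}|^2.\tag{6}$$
For our random nodes, $\log Z=\mathcal C(A,s)$. The continuous analogue of (6) is Fredholm's expansion
$$e^{\mathcal C(\sqrt u\mathcal K\sqrt v,s)}=\sum_{r\ge0}(sn)^rc_r,\qquad c_r=\frac1{r!^2}\int\big|\det(K(x_i,y_j))_{i,j\le r}\big|^2\prod_{i\le r}u(x_i)v(y_i)\,dP(x_i)\,dQ(y_i).\tag{7}$$
It shows in particular that $\Phi_s$ is convex in $(\log u,\log v)$.

**Lemma 1.** *We have $\mathbb E\,\mathcal C(A,s)\le F(s)+2+\log n$.*

*Proof.* Take $u,v$ with $\Phi_s(u,v)<\infty$, and put $\bar u=\int u\,dP$, $\bar v=\int v\,dQ$. By Stirling's inequality,
$$\frac{n!}{(n-r)!}\bar u^{\,n-r}\le n!\,n^{r-n}e^{n\bar u}\le e\sqrt n\,n^re^{n(\bar u-1)}.$$
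Hence (6) gives
$$\mathbb E\Big[Z\prod_ju(X_j)v(Y_j)\Big]=\sum_{r\le n}\Big(\frac sn\Big)^r\frac{n!^2(\bar u\bar v)^{n-r}}{(n-r)!^2}\,c_r\le e^2n\,e^{n(\bar u+\bar v-2)}\sum_r(sn)^rc_r .$$
Take logarithms, and use Jensen's inequality and (7). ∎

For the lower bound, we partition the row space and the column space into cubes of a grid. We call *cells* the cubes of positive probability, and we index the row cells and the column cells together by $i=1,\dots,\ell$. Let $\mu_i$ be the expected number of nodes in cell $i$, so that $\sum\mu_i=2n$.

Let $F^\square(s)\ge F(s)$ be the infimum in (2) over weights that are constant on cells. Let $Z_0$ be the conditional expectation of $Z$ given the cell of every node.

**Lemma 2.** *We have $\mathbb E\log Z_0\ge F^\square(s)-2\sqrt{n\ell}\,\big(3+\log(1+s)\big)$.*

*Proof.* For $N\in\mathbb N^\ell$, let $\bar Z(N)$ be the expectation of (6) when cell $i$ receives $N_i$ independent nodes, with law $P$ or $Q$ conditioned on that cell. Thus $Z_0=\bar Z(N')$, where $N'$ is the vector of actual cell counts.

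Let $\pi$ be the product of the Poisson laws with means $\mu_i$. We identify a pair $(u,v)$ of weights constant on cells with a vector $w\in(0,\infty)^\ell$. By (6) and (7), the expectation of $Z$ for Poisson processes of intensities $nuP$ and $nvQ$ is $e^{\mathcal C(\sqrt u\mathcal K\sqrt v,s)}$. Therefore
$$\Xi(w):=\log\sum_N\pi(N)w^N\bar Z(N)=\mathcal C(\sqrt u\mathcal K\sqrt v,s)+\sum_i\mu_i(w_i-1),$$
and $\Phi_s(w)=\Xi(w)-\sum_i\mu_i\log w_i$.

Since $\psi$ tends to infinity at $0$ and at $\infty$, the function $\Phi_s$ has a minimizer $w$ in $(0,\infty)^\ell$. Replacing a coordinate $w_i>1$ by $1$ decreases $\Phi_s$. So all $w_i\le1$, and $\Phi_s(w)=F^\square(s)$. Consider the probability law
$$\nu(N)=e^{-\Xi(w)}\pi(N)w^N\bar Z(N).$$
The vanishing of the gradient of $\Phi_s$ means that $\mathbb E_\nu N_i=\mu_i$. Since relative entropy is non-negative,
$$\mathbb E_\nu\log\bar Z(N)=\mathbb E_\nu\log\frac{\nu(N)}{\pi(N)}+\Xi(w)-\sum_i\mu_i\log w_i\ge F^\square(s).\tag{8}$$

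We now show that $\nu$ is concentrated. Let $G$ be a set of row cells or a set of column cells, and put $N_G=\sum_{i\in G}N_i$. Multiplying the $w_i$, $i\in G$, by a common factor $\tau$ turns $\Xi$ into a concave function $\xi(\tau)$. Hence
$$\operatorname{Var}_\nu N_G=\xi'(1)+\xi''(1)\le\xi'(1)=\mathbb E_\nu N_G .$$
Take $N$ with law $\nu$, independent of $N'$. Then $\mathbb E(N_i-N_i')^2\le2\mu_i$. So $|N-N'|_1$ has $L^2$-norm at most $\sum\sqrt{2\mu_i}\le2\sqrt{n\ell}$. Likewise $|N|_1$ has $L^2$-norm at most $2\sqrt{n^2+n}\le3n$.

Adding a row or a column of length $b$ multiplies $Z$ by a factor between $1$ and $1+sb/n$. Passing through the coordinatewise minimum of $N$ and $N'$, we get
$$\log\bar Z(N)\le\log\bar Z(N')+|N-N'|_1\Big(\log(1+s)+\frac{|N|_1}n\Big).$$
We conclude by (8) and the Cauchy–Schwarz inequality. ∎

It remains to estimate the cost of revealing the position of a node inside its cell. This is where the bandwidth is used.

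**Lemma 3.** *Let $1\le R\le L\le W$. Let $g$ be a continuous plurisubharmonic function on $\mathbb C^d$ such that $0\le g(z)\le2L+4\pi W|\operatorname{Im}z|_1$. For real $x$, put $g^\sharp(x)=\sup\{g(x+t):t\in[-R/W,R/W]^d\}$. Then*
$$\int_{[-B,B]^d}(g^\sharp-g)\,dx\le C\sqrt{RL}.$$

*Proof.* Put $b=\sqrt{RL}/W\le1$. Let $p_\sigma(t)=\sigma/(\pi(\sigma^2+t^2))$ be the Poisson kernel, and let $\theta$ be a smooth radial probability density supported in the unit disc.

Suppose first that $d=1$. The function $g-4\pi W|\operatorname{Im}z|$ is subharmonic and bounded above in each half-plane. Therefore
$$g(\xi+i\sigma)\le(p_{|\sigma|}*g)(\xi)+4\pi W|\sigma|.$$
We insert this in the sub-mean value inequality $g(x)\le\int g(x+b\zeta)\theta(\zeta)\,d\zeta$. This gives $g\le\omega_b*g+4\pi Wb$ on $\mathbb R$, where
$$\omega_b(t)=\iint\theta(\xi+i\sigma)\,p_{b|\sigma|}(t-b\xi)\,d\xi\,d\sigma .$$
The function $\omega_b$ is an even probability density. Letting the derivative fall on $\theta$, we see that $\|\omega_b'\|_1\le C/b$. Since $p_{b|\sigma|}*p_1=p_{1+b|\sigma|}$, we also have $\omega_b*p_1\le(1+Cb)p_1$.

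For general $d$, we apply this in each variable in turn. On $\mathbb R^d$ we obtain
$$g\le G:=\omega_b^{\otimes d}*g+4\pi dWb .$$
The function $G$ is $CL/b$-Lipschitz, so that $g^\sharp\le G+CLR/(Wb)$. Moreover $G-g\ge0$ on all of $\mathbb R^d$, and $p_1^{\otimes d}\ge1/C$ on $[-B,B]^d$. Moving the convolution onto $p_1^{\otimes d}$, we find
$$\int_{[-B,B]^d}(G-g)\le C\int_{\mathbb R^d}(G-g)\,p_1^{\otimes d}\le C(Lb+Wb).$$
Each of $LR/(Wb)$, $Lb$ and $Wb$ is at most $\sqrt{RL}$. ∎

**Theorem 1.** *Assume (H), and let $e\le s\le e^W$. Then*
$$F(s)-Cn(\log s)^{3/4}\le\mathbb E\,\mathcal C(A,s)\le F(s)+2+\log n.$$
*More precisely, let $L=\log s$ and $1\le R\le L$. For the grid of side $R/W$,*
$$\mathbb E\,\mathcal C(A,s)\ge F^\square(s)-Cn\Big(\frac L{\sqrt R}+\sqrt{RL}\Big).\tag{9}$$

*Proof.* The upper bound is Lemma 1, and the lower bound follows from (9) with $R=\sqrt L$. We have $\ell\le C(W/R)^d\le Cn/R$. So, by Lemma 2, it suffices to prove that
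$$\mathbb E\log Z_0-\mathbb E\log Z\le Cn\sqrt{RL}.\tag{10}$$

Order the $2n$ nodes. Let $Z_j$ be the conditional expectation of $Z$ given the cells of all nodes and the positions of the first $j$ nodes. Thus $Z_{2n}=Z$. Suppose that the $j$-th node is a row node $X$; column nodes are treated in the same way, with $AA^*$ in place of $A^*A$.

Let $A'$ be the matrix $A$ without this row, and put
$$Z'=\det(I+sA'^*A'),\qquad M=(I+sA'^*A')^{-1/2},\qquad r(z)=n^{-1/2}\big(K(z,Y_k)\big)_{k\le n}.$$
The formula for a rank-one update gives $Z=Z'\big(1+s\|r(X)M\|^2\big)$.

Let $\mathcal G$ be generated by the cells of all nodes other than $X$ and by the positions of the first $j-1$ nodes. Define
$$f(z)=\frac{\mathbb E\big[Z'\,\|r(z)M\|^2\mid\mathcal G\big]}{\mathbb E[Z'\mid\mathcal G]},$$
and let $\bar f(x)$ be the $P$-average of $f$ over the cell of $x$. As $X$ is independent of the other nodes,
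$$Z_j=\mathbb E[Z'\mid\mathcal G]\,(1+sf(X)),\qquad Z_{j-1}=\mathbb E[Z'\mid\mathcal G]\,(1+s\bar f(X)).$$

Given $\mathcal G$, the function $1+sf$ is the squared norm of an entire function with values in a Hilbert space. Hence $g=\log(1+sf)$ is plurisubharmonic. By (4) and $\|M\|\le1$, we have $f(z)\le e^{4\pi W|\operatorname{Im}z|_1}$, so Lemma 3 applies to $g$. Since $\log(1+s\bar f)\le g^\sharp$ and the density of $P$ is bounded,
$$\mathbb E\big[\log Z_{j-1}-\log Z_j\mid\mathcal G\big]\le\int(g^\sharp-g)\,dP\le C\sqrt{RL}.$$
Summing over $j$ proves (10). ∎

### 2.2. The min-cut law.

To pass from weights to sets, we decompose the weights along their level sets.

**Lemma 4.** *Let $M:L^2(Q)\to L^2(P)$ be a Hilbert–Schmidt operator, and let $t\ge1$. Let $S_1\subset\dots\subset S_k$ and $T_1\supset\dots\supset T_k$. Put $u_*(x)=t^{-\#\{i:\,x\notin S_i\}}$ and $v_*(y)=t^{-\#\{i:\,y\notin T_i\}}$. Then*
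$$\mathcal C(\sqrt{u_*}M\sqrt{v_*},t^k)\ge\sum_{i=1}^k\mathcal C(1_{S_i}M1_{T_i},t)-(k-1)\|M\|_{HS}^2 .$$

*Proof.* All terms are continuous in the Hilbert–Schmidt norm. By truncating in orthonormal bases adapted to the sets, we may assume that $M$ is a matrix and that $S_i,T_i$ are sets of rows and columns. For $\tau\in\mathbb R^k$, put
$$\alpha=e^{\sum\tau_i1_{S_i}},\qquad\beta=e^{-\sum\tau_i1_{T_i^c}},\qquad H(\tau)=\mathcal C(\sqrt\alpha M\sqrt\beta,1).$$
Let $G=\binom MI$, and let $E_i$ be the coordinate projection onto $S_i\sqcup T_i^c$. These projections increase with $i$. With $w=\exp(\sum\tau_iE_i)$, we have $G^*wG=M^*\alpha M+\beta^{-1}$. So $H(\tau)$ differs from $\log\det(G^*wG)$ by a linear function of $\tau$.

Let $\Pi$ be the orthogonal projection onto the range of $w^{1/2}G$. For $i<j$, differentiation gives
$$\partial_i\partial_jH=\operatorname{tr}(\Pi E_iE_j)-\operatorname{tr}(\Pi E_i\Pi E_j)=\operatorname{tr}\big(\Pi E_i\Pi(I-E_j)\big)\ge0 .$$
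Consequently, for $\sigma=\log t\ge0$,
$$H(\sigma,\dots,\sigma)-H(0)\ge\sum_i\big(H(\sigma e_i)-H(0)\big).$$
Now $H(\sigma,\dots,\sigma)$ is the left-hand side of the lemma, and $H(0)\le\|M\|^2_{HS}$. Finally, $H(\sigma e_i)\ge\mathcal C(1_{S_i}M1_{T_i},t)$ by monotonicity in the weights. ∎

For Borel sets $S,T$, define
$$\operatorname{cut}(S,T,\varepsilon)=nP(S^c)+nQ(T^c)+\deg(1_S\mathcal K1_T,\varepsilon),\qquad \kappa(\varepsilon)=\inf_{S,T}\operatorname{cut}(S,T,\varepsilon).$$

**Theorem 2.** *Assume (H). Let $k\ge2$ be an integer, and let $e^{-W/k^2}\le\varepsilon\le e^{-k^2}$. With probability at least $1-2e^{-n/k^2}$,*
$$\deg(A,\varepsilon^{k^2})\ge\kappa(\varepsilon)-\frac{Cn}k,\qquad \deg(A,\varepsilon)\le\kappa(\varepsilon^2)+\frac{Cn}k .$$
*In the first inequality, $\kappa(\varepsilon)$ may be replaced by the minimum $\kappa^\square(\varepsilon)$ of $\operatorname{cut}(S,T,\varepsilon)$ over unions of cubes of the grid of side $k^2/W$.*

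*Proof.* Moving one node is a rank-one perturbation of $A$, so it changes $\deg(A,\cdot)$ by at most $1$. By McDiarmid's inequality, a one-sided deviation of $n/k$ from the mean has probability at most $e^{-n/k^2}$. It is therefore enough to prove both inequalities in expectation.

*Lower bound.* Put $t=\varepsilon^{-k}$, $s=t^k$, $L=\log s$ and $R=k^2$. Then $k^4\le L\le W$. Let $0<u,v\le1$ be constant on cells. For $1\le i\le k$, define
$$S_i=\{u\ge t^{-(i-1)}\},\qquad T_i=\{v\ge t^{-(k-i)}\}.$$
The number of indices $i$ with $x\notin S_i$ is $\min(k,\lceil-\log_tu(x)\rceil)$, and similarly for $v$. This has two consequences. First, with the notation of Lemma 4, we have $u\ge u_*1_{S_k}$ and $v\ge v_*1_{T_1}$. Second,
$$\int\psi(u)\,dP\ge\log t\,\Big(\sum_iP(S_i^c)-1\Big)-1,$$
and similarly for $v$.

We apply Lemma 4 to $M=1_{S_k}\mathcal K1_{T_1}$, for which $\|M\|_{HS}^2\le n$. This gives
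$$\Phi_s(u,v)\ge\sum_{i=1}^k\Big[\mathcal C(1_{S_i}\mathcal K1_{T_i},t)+n\log t\,\big(P(S_i^c)+Q(T_i^c)\big)\Big]-(k+1)n-2n\log t .$$
By (5), each bracket is at least $(1-1/k)\,\kappa^\square(\varepsilon)\log t$. Also $\kappa^\square(\varepsilon)\le n$, as one sees by deleting all rows. Hence
$$F^\square(s)\ge L\big(\kappa^\square(\varepsilon)-Cn/k\big).$$
The error term in (9) is also at most $CnL/k$. The second inequality of (5) now gives $\mathbb E\deg(A,1/s)\ge\kappa^\square(\varepsilon)-Cn/k$.

*Upper bound.* Fix $S,T$. Using the singular value decomposition, write $1_S\mathcal K1_T=M_1+M_2$, where $M_1$ carries the singular values larger than $\varepsilon$. The rank of $M_1$ is $r=\deg(1_S\mathcal K1_T,\varepsilon^2)$.

By (4), on a cube of side $1/(4\pi dW)$ the function $K(\cdot,y)$ is within $2^{-j}$ of its Taylor polynomial of degree $j-1$. So $1_S\mathcal K1_T$ is within $2^{-j}\sqrt n$, in Hilbert–Schmidt norm, of an operator of rank at most $Cj^dn$. Taking $j=\lceil2\log(1/\varepsilon)\rceil$, we obtain
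$$\|M_2\|_{HS}^2\le Cj^dn\varepsilon^2+4^{-j}n\le Cn\varepsilon/k .$$

Sample the kernels of $M_1$ and $M_2$ at the nodes and divide by $n$. This gives matrices $A_1,A_2$ with $\operatorname{rank}A_1\le r$ and $\mathbb E\|A_2\|_{HS}^2=\|M_2\|_{HS}^2$. Almost surely, $A-A_1-A_2$ is supported on the rows with $X_i\notin S$ and the columns with $Y_i\notin T$. Therefore
$$\deg(A,\varepsilon)\le\#\{i:X_i\notin S\}+\#\{i:Y_i\notin T\}+r+\|A_2\|_{HS}^2/\varepsilon .$$
Take expectations, then the infimum over $S,T$. ∎

We end this section by indicating where its ideas come from. Minimizing a generating function over weights, as in (2), is Gurvits's method for stable polynomials [6]; see also [1]. Expressions of the same type arise as deterministic equivalents for matrices with independent entries [8]. The variance bound in Lemma 2 and the sign of the mixed derivatives in Lemma 4 express the negative correlations of determinantal measures [13]. Formula (1) is an analytic counterpart of the rank theorems of König and Rado for generic matrices; see [14]. Genericity alone gives no information on the size of singular values. Here Lemma 3 supplies that information, with no need for concentration of quadratic forms in the rows.

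## 3. Degrees of Freedom and Capacity for Oscillatory Kernels

From now on, $P$ and $Q$ are fixed. They have bounded densities $p,q$, with compact supports in open sets $\Omega_1,\Omega_2\subset\mathbb R^d$. We take
$$K(x,y)=a(x,y)\,e^{2\pi i\varphi(x,y)/h},\qquad m=h^{-d},\qquad \frac mn\to c\in(0,\infty),$$
where $a$ and $\varphi$ are smooth on $\Omega_1\times\Omega_2$, $\varphi$ is real, and $a$ does not vanish. We assume the usual twist condition.

**(T)** *The function $J=|\det\partial_x\partial_y\varphi|$ does not vanish, and all the maps $y\mapsto\partial_x\varphi(x,y)$ and $x\mapsto\partial_y\varphi(x,y)$ are injective.*

Put $\Lambda(S,T)=\iint_{S\times T}J$, and define $\Delta$ by (3), with Borel sets $S\subset\Omega_1$ and $T\subset\Omega_2$. Then $0<\Delta\le1$. Constants may now depend on $a,\varphi,p,q,c$. We write $O(h^\infty)$ for a quantity that is $O(h^N)$ for every $N$.

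### 3.1. The restricted operators

We first bound the rank of $K$ on a product set from above.

**Lemma 5.** *Let $S\subset\Omega_1$ and $T\subset\Omega_2$ be fixed finite unions of closed dyadic cubes, and let $\eta>0$. For small $h$, there is a kernel of rank at most $m(\Lambda(S,T)+\eta)$ that differs from $K$ by $O(h^\infty)$, uniformly on $S\times T$.*

*Proof.* Fix $\tau>0$, and subdivide $S$ and $T$ into disjoint cubes of a small fixed side $\delta$. Consider cubes $I\subset S$ and $I'\subset T$, with centres $x_0$ and $y_0$. Let $I^+$ be the cube of centre $x_0$ and side $\delta'=(1+\tau)\delta$. Let $\theta$ be smooth, equal to $1$ on $I$, and supported inside $I^+$. For $y\in I'$, expand
$$x\mapsto\theta(x)\,a(x,y)\,e^{2\pi i(\varphi(x,y)-\varphi(x,y_0))/h}$$
in a Fourier series on $I^+$, with frequencies $j/\delta'$, $j\in\mathbb Z^d$.

With $H=\partial_x\partial_y\varphi(x_0,y_0)$, we have
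$$\partial_x\varphi(x,y)-\partial_x\varphi(x,y_0)=H(y-y_0)+O(\delta^2).$$
For small $\delta$, this vector lies in $(1+\tau)H(I'-y_0)$. Integration by parts then shows that the coefficients with $hj/\delta'\notin(1+2\tau)H(I'-y_0)$ are $O(h^N(1+|hj|)^{-N})$ for every $N$. Their total contribution is $O(h^\infty)$.

Each remaining frequency contributes a kernel of rank one on $I\times I'$. The number of these frequencies is asymptotic to
$$m\,(1+\tau)^d(1+2\tau)^d\,J(x_0,y_0)\,\delta^{2d}.$$
Summing over $I,I'$ gives a Riemann sum for $\Lambda(S,T)$. It remains to choose $\tau$, and then $\delta$, small enough. ∎

The lower bound must hold for the sets of Theorem 2, which vary on the scale of a bounded number of wavelengths. We use three standard facts of semiclassical analysis [19]. For $\sigma\in C_c^\infty(\mathbb R^{2d})$ and $b\in C_c^\infty(\Omega_1\times\Omega_2)$, let $\operatorname{Op}(\sigma)$ and $U_b$ be the operators on $L^2(\mathbb R^d)$ with respective kernels
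$$m\int\sigma(x,\xi)e^{2\pi i(x-x')\cdot\xi/h}\,d\xi,\qquad \sqrt m\,b(x,y)\,e^{2\pi i\varphi(x,y)/h}.$$
As $h\to0$:

- (a) $\|\operatorname{Op}(\sigma)\|\le\sup|\sigma|+o(1)$.
- (b) $\|\operatorname{Op}(\sigma)U_b-U_{b'}\|_{HS}=o(\sqrt m)$, where $b'=\sigma(x,\partial_x\varphi)\,b$.
- (c) $\|U_bU_b^*-\operatorname{Op}(\sigma_b)\|=o(1)$, where $\sigma_b(x,\partial_x\varphi(x,y))=|b(x,y)|^2/J(x,y)$ and $\sigma_b=0$ elsewhere.

To see (b) and (c), note that by integration by parts and (T), the kernels of $\operatorname{Op}(\sigma)$ and $U_bU_b^*$ are
$$O\big(m(1+|x-x'|/h)^{-N}\big)\quad\text{for every }N.\tag{11}$$
One may therefore linearize $\varphi(x',y)$ at $x'=x$. Fourier inversion gives (b), and the substitution $\xi=\partial_x\varphi(x,y)$ gives (c).

We fix a function $\chi\in C_c^\infty(\Omega_1\times\Omega_2)$ with $0\le\chi\le1$ and $\chi=1$ on $\operatorname{supp}P\times\operatorname{supp}Q$.

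**Lemma 6.** *Fix $C_1\ge1$. There is a constant $C$ with the following property. Let $0<\eta<1$, and let $n$ be large enough, depending on $\eta$. Then for all unions $S,T$ of cubes of the grid of side $h/(C_1\eta^2)$,*
$$\operatorname{cut}\Big(S,T,\frac{\eta^4}{2c}\Big)\ge n(\Delta-C\eta).$$

*Proof.* Put $U=U_{\chi a}$ and $V=U_{\chi\sqrt J}$. By (a) and (c), $\|U\|\le C$ and $\|V\|\le1+o(1)$. By (T), there is $\sigma\in C_c^\infty$ such that $\sigma(x,\partial_x\varphi)=\sqrt J/a$ on the support of $\chi$. The operator $D=\operatorname{Op}(\sigma)$ satisfies $\|D\|\le C$ and $\|DU-V\|_{HS}=o(\sqrt m)$.

Let $S'=S\cap\{p\ge\eta\}$ and $T'=T\cap\{q\ge\eta\}$. Since $S$ is a union of grid cubes and $\{p\ge\eta\}$ is a fixed bounded set,
$$|S'\triangle(S'+z)|\le C\eta^2|z|/h+\omega(z),$$
where $\omega$ is bounded, does not depend on $S$ or $h$, and tends to $0$ with $z$. By (11), for large $n$,
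$$\|1_{S'}D-D1_{S'}\|_{HS}^2\le Cm^2\int\frac{|S'\triangle(S'+z)|}{(1+|z|/h)^{d+2}}\,dz\le Cm\eta^2 .$$
Thus the operators $U'=1_{S'}U1_{T'}$ and $V'=1_{S'}V1_{T'}$ satisfy
$$\|V'-DU'\|_{HS}^2\le Cm\eta^2 .\tag{12}$$

Let $\Pi$ be the spectral projection of $U'^*U'$ for the eigenvalues larger than $\eta^2$, and let $r$ be its rank. Apply Lemma 5 to fixed sets containing the supports of $P$ and $Q$. It shows that $U'$ is within $o(1)$, in Hilbert–Schmidt norm, of an operator of rank at most $Cm$. Hence $\|U'(I-\Pi)\|_{HS}^2\le Cm\eta^2$. Together with (12), this gives
$$m\Lambda(S',T')=\|V'\|_{HS}^2=\|V'\Pi\|_{HS}^2+\|V'(I-\Pi)\|_{HS}^2\le(1+o(1))\,r+Cm\eta^2 .$$

The operator $1_S\mathcal K1_T$ has the same non-zero singular values as $\sqrt{n/m}\,\sqrt p\,1_SU1_T\sqrt q$. Since $p\ge\eta$ on $S'$ and $q\ge\eta$ on $T'$, we get
$$\deg(1_S\mathcal K1_T,\eta^4n/m)\ge r .$$
Finally, $P(S'^c)\le P(S^c)+C\eta$, and similarly for $Q$. So the cut is at least
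$$n\big(P(S'^c)+Q(T'^c)+c\Lambda(S',T')-C\eta\big)\ge n(\Delta-C\eta).\qquad∎$$

### 3.2. The random matrix

**Theorem 3.** *Assume (T). There is a constant $C$ such that, for all fixed $0<\varepsilon<1/2$ and $\gamma>0$, almost surely,*
$$\liminf_{n\to\infty}\frac{\deg(A,\varepsilon)}n\ge\Delta-\frac C{(\log(1/\varepsilon))^{1/4}},\qquad \limsup_{n\to\infty}\frac{\deg(A,n^{-\gamma})}n\le\Delta.\tag{13}$$
*Consequently, if $s_n\to\infty$ and $s_n\le n^\gamma$, then almost surely*
$$\frac{\deg(A,1/s_n)}n\to\Delta,\qquad\frac{\mathcal C(A,s_n)}{n\log s_n}\to\Delta.\tag{14}$$
*The upper bounds in (13) and (14) also hold for arbitrary deterministic nodes in the supports of $P$ and $Q$ whose empirical measures converge weakly to $P$ and $Q$.*

*Proof.* *Upper bound.* Let $\eta>0$. By approximation in measure, the infimum (3) is attained within $\eta$ by finite unions $S,T$ of closed dyadic cubes. The number of nodes outside $S$ and $T$ is $n(P(S^c)+Q(T^c)+o(1))$. This uses only the weak convergence of the empirical measures, which holds almost surely for random nodes.

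By Lemma 5, $A$ is then the sum of a matrix of rank at most $n(\Delta+C\eta+o(1))$ and a matrix of norm $O(h^\infty)$. Since $n\asymp h^{-d}$, this proves the second inequality of (13).

*Lower bound.* Dividing $a$ by a constant only rescales $\varepsilon$, so we may assume that $|\chi a|\le1/2$. By integration by parts, there is $C_1\ge1$ such that the Fourier transform of $\chi K$ on $\mathbb R^{2d}$ is $O(|\xi|^{-N})$ for $|\xi|\ge C_1/h$, for every $N$ and uniformly in $h$.

Truncate this transform to $[-W,W]^{2d}$, with $W=C_1/h$. We obtain a kernel $\tilde K$ with $\|\tilde K-\chi K\|_\infty=O(h^\infty)$. For large $n$, it satisfies (H) with a fixed $B$. The matrices and the operators associated with $K$ and $\tilde K$ differ by $O(h^\infty)$ in norm.

Fix a large integer $k$, and apply Theorem 2 to $\tilde K$ at the level $e^{-k^2}$. Its grid is the grid of Lemma 6 with $\eta=1/k$. For large $k$ we have $2e^{-k^2}\le\eta^4/(2c)$. Hence, for the kernel $\tilde K$ and for large $n$,
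$$\kappa^\square(e^{-k^2})\ge n(\Delta-C/k).$$
Theorem 2 and the Borel–Cantelli lemma give, almost surely,
$$\liminf_{n\to\infty}\frac1n\deg\big(A,\tfrac12e^{-k^4}\big)\ge\Delta-\frac Ck .$$
Choosing $k$ of order $(\log(1/\varepsilon))^{1/4}$ proves the first inequality of (13).

The first limit in (14) follows from (13), because $\deg(A,\cdot)$ is non-increasing. The second follows from (5) and (13), by letting $n\to\infty$ and then $\varepsilon\to0$. ∎

**Remark.** The number $\Delta$ is the minimal cut of a network in which $x$ has supply $p(x)$, $y$ has demand $q(y)$, and the edge from $x$ to $y$ has capacity $cJ(x,y)$. The matrix has $n-o(n)$ degrees of freedom, in the sense of (14), exactly when
$$P(S)+Q(T)\le1+c\,\Lambda(S,T)\qquad\text{for all }S,T.$$
This is the continuous Gale–Ryser condition of Lorentz [12] and Kellerer [9] for the existence of a density $\rho\le cJ$ with marginals $p$ and $q$. It plays the role of Landau's density condition when both variables are sampled.

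## 4. Examples

Except in Example 4, degrees of freedom are understood as in (14).

**Example 1: the random Fourier matrix.** Let $K(x,y)=e^{2\pi imxy}$, with uniform laws on $(-1/2,1/2)$. Then $J=1$, and
$$\Delta=\min_{0\le\sigma,\tau\le1}(2-\sigma-\tau+c\sigma\tau)=\min(1,c).$$
So $A$ has $(1+o(1))\min(m,n)$ degrees of freedom. The network capacity $C(n)$ of [3] equals $\mathcal C(A,n)$ in our notation, and therefore
$$C(n)\sim\min(m,n)\log n .$$
In particular, $n=m$ random antennas at each end already capture all but a vanishing fraction of the $m$ modes. The estimates of [3] require $n/m\to\infty$ for this conclusion.

**Example 2: triangular densities.** Keep the same kernel, and take $p(x)=q(x)=2-4|x|$ on $(-1/2,1/2)$. Among sets of length $\sigma$, the centred interval is optimal, and its complement has probability $(1-\sigma)^2$. Thus
$$\Delta=\min_{0\le\sigma,\tau\le1}\big[(1-\sigma)^2+(1-\tau)^2+c\sigma\tau\big].$$
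For $c\le2$ this function is convex, with a minimum at $\sigma=\tau=2/(2+c)$. Hence $\Delta=2c/(2+c)$ for $c\le2$, and $\Delta=1$ for $c\ge2$ by monotonicity. The number of degrees of freedom is asymptotic to
$$\min\Big(n,\ \frac{2mn}{m+2n}\Big).$$
For $m=n$ this is $2n/3$, although both the size of the matrix and the number of modes of the operator are $n$.

**Example 3: the exact line-of-sight channel.** Consider two segments in the plane ($d=1$) or two rectangles in space ($d=2$). Assume that each lies strictly on one side of the line or plane containing the other. Let $r(x,y)$ be the Euclidean distance and $h$ the wavelength. The channel is $K=e^{2\pi ir/h}/r$.

Up to sign, $\partial_xr$ is the tangential component of the unit vector from $x$ to $y$. This component determines $y$, and the same holds with $x$ and $y$ exchanged. Moreover
$$J=\frac{\cos\theta\cos\theta'}{r^d},$$
where $\theta,\theta'$ are the acute angles between the ray and the two normals. So (T) holds and Theorem 3 applies. Here $\Lambda(S,T)$ is the measure of the set of rays joining $S$ to $T$.

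Let $\Lambda_0$ be the total measure of the rays. Suppose that there are as many antennas at each end as modes, that is, $c\Lambda_0=1$. Then $cJ\,dx\,dy$ is a probability measure on the product of the arrays, with marginals $P_0$ and $Q_0$.

If $P=P_0$ and $Q=Q_0$, a union bound gives $\Delta=1$. Conversely, suppose that $\Delta=1$. Taking for $T$ the whole second array gives $P(S)\le P_0(S)$ for all $S$. So $P=P_0$, and likewise $Q=Q_0$. Exactly one pair of densities therefore captures almost all the modes, and independent placement suffices to do so. For any other pair a positive fraction is lost, however the antennas are arranged.

Condition (T) fails when the antennas fill open regions of the ambient space, as in the original cluster model of [4]. Theorem 3 makes no claim in that case.

**Example 4: the laws cannot be arbitrary.** Let $K(x,y)=e^{2\pi inxy}$, and let $P=Q$ be uniform on $\{0,1/n,\dots,(n-1)/n\}$. Then $\mathcal K$ is the unitary discrete Fourier transform. Deleting a row or a column removes at most one degree of freedom, so $\kappa(\varepsilon)=n$ for $\varepsilon<1$. However, $A$ has only about $(1-1/e)n$ distinct rows. Unlike the $\ell^2$ comparison of [3], the min-cut law thus needs some regularity of the sampling laws.
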